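\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Nn}{\mathbf N}
\newcommand{\xx}{\mathbf x}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathsf E}
\newcommand{\PP}{\mathrm{Pr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\title{Competing urns and symmetric chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short counting proof of the theorem of Kahn and Neiman that
threshold urn measures, and more generally interval urn measures, are
conditionally negatively associated. The proof drops twice as many balls,
colors half of them red, and partitions the relevant colorings into
symmetric chains.

A separate short argument removes the assumption that the balls are
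identically distributed. This contains two recent theorems of Chan and
allows arbitrary thresholds and intervals.
\end{abstract}

\section{Introduction}\label{Intro}

In the \emph{competing urns} model each of $m$ balls independently picks one
of $n$ urns. Write $\sigma(i)\in[n]=\{1,\dots,n\}$ for the urn picked by
ball $i$, and $B_j=|\sigma^{-1}(j)|$ for the \emph{load} of urn $j$.
Suppose the loads are observed only coarsely: for each $j$ the set
$\Nn=\{0,1,\dots\}$ is cut into consecutive intervals, numbered from left to
right, and $\xx_j$ is the number of the interval containing $B_j$. When the
$\sigma(i)$ are i.i.d., the law of $(\xx_1,\dots,\xx_n)$ is an
\emph{interval urn measure}. The case $\xx_j=\1_{\{B_j\ge t_j\}}$ gives the
\emph{threshold urn measures}. The word \emph{generalized} is added when
the balls may have different distributions.

An event concerning a random vector is \emph{increasing} if raising
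coordinates cannot destroy it. The vector, or its law, is
\emph{negatively associated} (NA) if $\PP(\A\B)\le\PP(\A)\PP(\B)$ for all
increasing events $\A,\B$ determined by disjoint sets of coordinates. It is
\emph{conditionally negatively associated} (CNA) if it is NA given any
specification, of positive probability, of the values of some coordinates.
See Pemantle \cite{Pem} for background.

Dubhashi and Ranjan \cite{DR} showed that urn measures are NA. Our main aim
is a simple proof of the following strengthening, which is Theorems 1 and 2
of Kahn and Neiman \cite{KN}.

\begin{thm}\label{iid}
Interval urn measures, and in particular threshold urn measures, are CNA.
\end{thm}

Kahn and Neiman deduce this from inequalities between ratios of conditional
probabilities. They prove these either by a simultaneous induction or
through a lemma on graph orientations, and they also need a convexity
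property of supports.

There is another route, through classical results. Once each load is
confined to an interval, the loads are independent truncated Poisson
variables conditioned on their sum. Joag-Dev and Proschan \cite{JP} showed
that independent log-concave variables conditioned on their sum are NA.
This derivation is quick to state, but it leaves the work to Efron's
monotonicity theorem \cite{Efron}, on which their result rests. The usual
proofs of Efron's theorem combine a two-variable case with an induction and
the log-concavity of convolutions, or else couple two Markov chains
\cite{Lig,CF}.

The proof given here is a direct count and relies on no outside result.
It uses no log-concavity, conditional ratios, couplings or limits. Its one
ingredient is the partition of a rectangle into hooks, due to de Bruijn,
Tengbergen and Kruyswijk \cite{BTK}, which we include. Pooling two copies of
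an experiment is a familiar device, used for urns in \cite[Section 4]{KN}
and by Chan \cite{Chan}. The base case of Chan's orientation argument
involves a special case of the family in Lemma \ref{chains} below, treated
there with an LYM theorem of Griggs. What seems to be new is that, for
identical balls, pooling and symmetric chains give the whole correlation
inequality in one step.

\medskip
Kahn and Neiman asked whether the balls need to be identical
\cite[Question 13]{KN}. Chan \cite{Chan} showed that they do not when
$\xx_j=\1_{\{B_j\ge1\}}$ for all $j$, or when $\xx_j=B_j$ for all $j$. His
proof establishes a normalized matching property by means of recurrences
for graph orientations. We also give a short proof of the general
statement, which we have not seen elsewhere.

\begin{thm}\label{gen}
Generalized interval urn measures are CNA.
\end{thm}

Section \ref{Setup} restates both theorems as a single inequality, and
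Section \ref{Main} proves it for identical balls. That completes the proof
of Theorem \ref{iid}. Section \ref{Ind}, which is needed only for Theorem
\ref{gen}, treats nonidentical balls, and Section \ref{Remks} has a few
comments.

\medskip\noindent
\textbf{Some notation.}
We put $B=(B_1,\dots,B_n)$ and $B_I=(B_j:j\in I)$. Juxtaposition of events
denotes intersection, and ``increasing'' is meant in the weak sense.

\section{Setting up}\label{Setup}

Specifying the values of some of the $\xx_j$ is the same as imposing an
event
\[
Q=\{a_j\le B_j\le b_j\ \text{ for all } j\in[n]\},
\]
with $[a_j,b_j]=[0,m]$ for the urns about which nothing is specified. Also
$\xx_j$ is an increasing function of $B_j$. So for either theorem it is
enough to prove that
\begin{equation}\label{goal}
\PP(\A\B Q)\,\PP(Q)\le\PP(\A Q)\,\PP(\B Q)
\end{equation}
whenever $[n]=I\cup J$ is a partition and $\A,\B$ are increasing events
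determined by $B_I$ and $B_J$ respectively.

\section{Main proof}\label{Main}

We color finite sets red and blue. The \emph{excess} of a coloring is the
number of red elements minus the number of blue ones. A \emph{symmetric
chain} is a sequence $c_0,\dots,c_p$ of colorings of one set, each obtained
from its predecessor by turning one blue element red, with excesses
$-p,-p+2,\dots,p$.

\begin{lemma}\label{chains}
Let $V$ be a disjoint union of finitely many finite sets $V_j$, and let the
$d_j$ be integers. The colorings of $V$ whose excess on each $V_j$ is at
most $d_j$ in absolute value can be partitioned into symmetric chains.
\end{lemma}

\begin{proof}
If $c_0,\dots,c_p$ and $c'_0,\dots,c'_q$ are symmetric chains on disjoint
sets, then their product is partitioned by the hooks
\[
(c_i,c'_0),\dots,(c_i,c'_{q-i}),(c_{i+1},c'_{q-i}),\dots,(c_p,c'_{q-i})
\qquad(0\le i\le\min\{p,q\}),
\]
since $(c_s,c'_t)$ lies in hook $i$ exactly when $i=\min\{s,q-t\}$. Along
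hook $i$ the excess runs from $-(p+q-2i)$ to $p+q-2i$, so each hook is a
symmetric chain. Thus having a partition into symmetric chains is preserved
by products.

The two colorings of a single element form a symmetric chain, so the family
of all colorings of $V_j$ has such a partition. Discarding those with
$|\text{excess}|>d_j$ trims each chain equally at its two ends. Now take the
product over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iid}]
Drop $2m$ i.i.d.\ balls and, independently, give them a uniformly random
coloring of excess $0$. The red balls and the blue balls form two
independent copies of the original experiment. With primes marking events
for the blue copy, (\ref{goal}) becomes
\begin{equation}\label{two}
\PP(QQ'\A\B)\le\PP(QQ'\A\B').
\end{equation}
We prove this conditionally on the positions of all $2m$ balls. The coloring
is then still uniform, so we need only count colorings.

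Let $V_j$ be the set of balls in urn $j$. Call a coloring of a union of
$V_j$'s \emph{good} if, in each of these $V_j$, both colors occur between
$a_j$ and $b_j$ times. Equivalently, the excess on $V_j$ is at most
$d_j=\min\{|V_j|-2a_j,\,2b_j-|V_j|\}$ in absolute value. Let $\alpha_r$ be
the number of good colorings of $\bigcup_{j\in I}V_j$ with excess $r$ whose
red loads satisfy $\A$. Define $\beta_r$ in the same way from $J$ and $\B$.

Fix $r>0$ and partition the good colorings as in Lemma \ref{chains}. A chain
with a member of excess $-r$ also has one of excess $r$, in which the red
set is larger. Since $\A$ and $\B$ are increasing, this gives
\[
\alpha_r\ge\alpha_{-r}\quad\text{and}\quad\beta_r\ge\beta_{-r}\qquad(r>0).
\]

A coloring of all the balls with excess $0$ has some excess $r$ on the urns
of $I$, and excess $-r$ on those of $J$. So $QQ'\A\B$ holds for
$\sum_r\alpha_r\beta_{-r}$ such colorings. Exchanging red and blue in the
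urns of $J$ preserves goodness, reverses the excess there, and turns $\B'$
into $\B$. So $QQ'\A\B'$ holds for $\sum_r\alpha_r\beta_r$ such colorings.
Finally,
\begin{equation}\label{diff}
\sum_r\alpha_r\beta_r-\sum_r\alpha_r\beta_{-r}
=\sum_{r>0}(\alpha_r-\alpha_{-r})(\beta_r-\beta_{-r})\ge0,
\end{equation}
which proves (\ref{two}).
\end{proof}

\section{An inductive approach}\label{Ind}

We now allow $\gamma_{ij}=\PP(\sigma(i)=j)$ to depend on $i$. Both sides of
(\ref{goal}) are continuous in the $\gamma_{ij}$, so we may assume these are
all positive. For $L\subseteq[m]$, let $\PP^L$ and $\E^L$ refer to the
experiment that uses only the balls in $L$.

A \emph{box} is a product $R$ of $n$ intervals of integers, possibly
unbounded. We also write $R$ for the event $\{B\in R\}$. Under $\PP^L$ every
vector in $\Nn^n$ with sum $|L|$ is a possible value of $B$. Hence the $t$
with $\PP^L(R,B_j=t)>0$ form an interval.

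The next lemma follows the inductive scheme of \cite[Section 3]{KN}, itself
inspired by \cite{DR}; in particular (c) and the identity (\ref{remove})
appear there. The difference is that we carry an arbitrary increasing
function of the loads through the induction.

\begin{lemma}\label{mono}
Let $L\subseteq[m]$ and $j\in[n]$, let $R$ be a box, and let $f=f(B)$ be
increasing. Whenever the conditioning events have positive probability,
\begin{itemize}
\item[\rm(a)] $\E^{L-l}[f\mid R]\le\E^L[f\mid R]$ for each $l\in L$;
\item[\rm(b)] if $f$ does not depend on $B_j$, then $\E^L[f\mid R,B_j=t]$ is
nonincreasing in $t$;
\item[\rm(c)] the sequence $\PP^L(R,B_j=t)$ is log-concave in $t$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|L|$, the case $L=\emptyset$ being trivial.

For (a), put $M=L-l$ and let $e_k$ be the $k$th unit vector. Conditioning on
the urn of ball $l$, we see that it suffices to show
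\begin{equation}\label{shift}
\E^M[f(B)\mid B\in R]\le\E^M[f(B+e_k)\mid B+e_k\in R]
\end{equation}
for each $k$ for which the right side is defined. Write
$R=S\cap\{a\le B_k\le b\}$, where the box $S$ does not restrict $B_k$, and
put $p_t=\PP^M(S,B_k=t)$. Let $T$ and $T'$ have the laws of $B_k$ under the
left and right conditionings in (\ref{shift}). These laws are proportional
to $p$ on $[a,b]$ and on $[a-1,b-1]$ respectively, so $T$ stochastically
dominates $T'$. By (c) for $M$ we have $p_tp_{s-1}\le p_sp_{t-1}$ for $s<t$.
Thus $T'+1$ dominates $T$ in likelihood ratio, and hence stochastically.
Realizing $T$ and $T'$ as quantile functions of one uniform variable, we get
\[
T'\le T\le T'+1 .
\]
Let $f_t$ be $f$ with its $k$th argument fixed at $t$, and for $p_s>0$ put
$\psi(s,t)=\E^M[f_t\mid S,B_k=s]$. Then $\psi$ is increasing in $t$ and, by
(b) for $M$, nonincreasing in $s$. Therefore
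$\E\,\psi(T,T)\le\E\,\psi(T',T'+1)$, which is (\ref{shift}).

For (b) and (c) we may assume that $R$ does not restrict $B_j$. If $h$ is a
function of the loads other than $B_j$, then summing over the balls in urn
$j$ gives
\begin{equation}\label{remove}
(t+1)\,\E^L\big[h\1_{\{B_j=t+1\}}\big]
=\sum_{l\in L}\gamma_{lj}\,\E^{L-l}\big[h\1_{\{B_j=t\}}\big].
\end{equation}
Taking $h=f\1_R$ and $h=\1_R$ shows that $\E^L[f\mid R,B_j=t+1]$ is a
weighted average of the numbers $\E^{L-l}[f\mid R,B_j=t]$. By (a), each of
these is at most $\E^L[f\mid R,B_j=t]$. This proves (b).

For (c), put $q_t=\PP^L(R,B_j=t)$ and $q^l_t=\PP^{L-l}(R,B_j=t)$, and suppose
$q_{t-1},q_t,q_{t+1}>0$. Applying (a) to the function $B_j$ and the box
$R\cap\{t-1\le B_j\le t\}$ gives $q^l_tq_{t-1}\le q^l_{t-1}q_t$. (This is
trivial if $q^l_{t-1}=q^l_t=0$.) Multiply by $\gamma_{lj}$, sum over $l$, and
use (\ref{remove}) with $h=\1_R$. The result is
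$(t+1)q_{t+1}q_{t-1}\le tq_t^2$.
\end{proof}

We finish with the argument of Feder and Mihail \cite{FM}, applied to the
indicators $y_{jt}=\1_{\{B_j\ge t\}}$ for $j\in[n]$ and $t\in[m]$. Because
we keep all of these indicators, even for urns that have already been
conditioned, their sum is the constant $m$. This is why no normalized
matching property is needed.

\begin{proof}[Proof of Theorem \ref{gen}]
Let $f=\1_\A$ and $g=\1_\B$, and take all variances and covariances
conditionally on the box $Q$. We show $\Cov(f,g)\le0$, which is
(\ref{goal}), by induction on the number of possible values of $B$ given
$Q$. If $B_I$ is constant given $Q$, there is nothing to prove. Otherwise
some $y_{jt}$ with $j\in I$ is nonconstant.

By Lemma \ref{mono}(b),
\[
\Cov(f,y_{jt})\le0\ \text{ for } j\in J,\qquad
\Cov(g,y_{jt})\le0\ \text{ for } j\in I .
\]
Since $\sum_{j,t}\Cov(f,y_{jt})=\Cov(f,m)=0$, the terms with $j\in I$ have
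nonnegative sum. So there is a nonconstant $y=y_{jt}$ with $j\in I$ and
$\Cov(f,y)\ge0$, and for this $y$ we also have $\Cov(g,y)\le0$. Now
\[
\Cov(f,g)=\E\big[\Cov(f,g\mid y)\,\big|\,Q\big]
+\frac{\Cov(f,y)\Cov(g,y)}{\Var(y)} .
\]
Fixing $y$ replaces $Q$ by a box with fewer possible values of $B$, so the
first term is nonpositive by induction. The second is nonpositive by the
choice of $y$.
\end{proof}

\section{Final remarks}\label{Remks}

The count in Section \ref{Main} gives slightly more than Theorem \ref{iid}.
The numbers $\alpha_r$ and $\beta_r$ depend on the positions of the balls
only through $v=(|V_1|,\dots,|V_n|)$. Writing $\gamma_j=\PP(\sigma(i)=j)$ and
averaging (\ref{diff}), we find that the right side of (\ref{goal}) exceeds
the left by exactly
\[
(m!)^2\sum_{v_1+\dots+v_n=2m}\ \prod_{j=1}^n\frac{\gamma_j^{v_j}}{v_j!}\
\sum_{r>0}(\alpha_r-\alpha_{-r})(\beta_r-\beta_{-r}).
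\]
So (\ref{goal}) holds coefficient by coefficient, as an inequality between
homogeneous polynomials in $\gamma_1,\dots,\gamma_n$.

That proof uses identical balls only to allow any $m$ of the $2m$ balls to
be the red ones. In general a ball can trade colors only with its twin in
the other copy, which leads to the graph orientations of \cite{KN} and
\cite{Chan}. Those methods also yield results not addressed here, notably
the ultra-log-concavity statements of \cite{KN} and the normalized matching
property of \cite{Chan}.

\end{document}
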